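\documentclass{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{background}{Background and Summary of Results}
\newtheorem*{organization}{Organization of the Paper}
\newcommand{\tD}{\widetilde D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}

\begin{document}
\title[Cacti and right-angled Artin groups]{The cacti whose 2-braid groups are quasi-isometric to right-angled Artin groups}
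\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which cacti have a 2-braid group quasi-isometric to a right-angled Artin group: the cactus must be a spider, and all of its legs but at most one must have the same length and the same kind of end. This answers a question of An and Oh on bunches of grapes, together with its extension to cacti. We also determine when the group is isomorphic to a right-angled Artin group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{1}

\begin{background}
Right-angled Artin groups and graph braid groups are two basic families of groups acting geometrically on CAT(0) cube complexes. A finite simplicial graph $\Lambda$ determines the \emph{right-angled Artin group} (RAAG) $A(\Lambda)$, which has a generator for each vertex and a commutation relation for each edge. A finite connected graph $\Gamma$ determines the \emph{graph 2-braid group} $B_2(\Gamma)$, the fundamental group of the space of unordered pairs of distinct points of $\Gamma$. Every $B_2(\Gamma)$ embeds in a RAAG \cite{CW}, and one would like to know when it has the large scale geometry of a RAAG. Much of the work on this problem concerns \emph{cacti}, the graphs in which two distinct cycles have at most one point in common.

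\begin{remark}
The following results are known.
\begin{enumerate}
\item If $\Gamma$ is planar and has no two disjoint cycles, then $B_2(\Gamma)$ is free \cite{KP}. These are the only graph 2-braid groups quasi-isometric to free groups \cite{AO26}.
\item Oh \cite{Oh} found an infinite family of cacti whose 2-braid groups are quasi-isometric to RAAGs, and an infinite family whose 2-braid groups are not.
\item An and Oh \cite{AO25,AO26} enlarged both families among \emph{bunches of grapes}, which are trees with cycles attached at vertices. They obtain positive examples from paths and from operations that preserve the quasi-isometry type. They obtain obstructions from certain affine Dynkin diagrams and from tripods with three different arm lengths.
\end{enumerate}
\end{remark}

In \cite[\S1.3]{AO25}, An and Oh ask for an algorithm which decides whether the 2-braid group of a bunch of grapes is quasi-isometric to a RAAG, and they raise the same problem for cacti. We solve it for all cacti by an explicit criterion.

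Following \cite{Oh}, call a subgraph \emph{standard} if it is connected, contains a cycle and has no leaves. A \emph{maximal pair} of $\Gamma$ is a pair of disjoint standard subgraphs, called its \emph{sides}, which is maximal under inclusion.

\begin{definition}
A \emph{bud} of $\Gamma$ is a side which contains no smaller side. A cactus is a \emph{spider} if each maximal pair has a side containing only one bud. The \emph{length} of a bud is the number of sides which contain it and no other bud. Two buds have the same \emph{type} if they have the same length and either both or neither of them are cycles.
\end{definition}

\begin{thmx}\label{A}
Let $\Gamma$ be a cactus. Then $B_2(\Gamma)$ is quasi-isometric to a RAAG if and only if $\Gamma$ is a spider and all of its buds, with at most one exception, have the same type.
\end{thmx}

\begin{thmx}\label{B}
Let $\Gamma$ be a cactus. Then $B_2(\Gamma)$ is isomorphic to a RAAG if and only if $\Gamma$ has at most two buds.
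\end{thmx}

For bunches of grapes, Theorem \ref{A} takes the following form.

\begin{corx}\label{C}
Let $\Gamma$ be obtained from a tree $T$ with at least three leaves by attaching loops to vertices, so that every vertex of valency at most two receives a loop. Then $B_2(\Gamma)$ is quasi-isometric to a RAAG if and only if $T$ is a union of paths, or legs, issuing from one vertex and, after discarding at most one leg,
\begin{enumerate}
\item all legs have the same length, and
\item either each of their leaves carries exactly one loop, or each carries at least two.
\end{enumerate}
\end{corx}

For example, with one loop at each leaf, the leg lengths $(1,1,2)$ and $(3,3,3)$ give groups quasi-isometric to RAAGs, while $(1,2,3)$ and $(1,1,2,2)$ do not. In particular, the property does not pass to subgraphs. An and Oh associate to each tree a bunch of grapes whose 2-braid group is quasi-isometric to the 4-braid group of the tree \cite{AO25}. Hence Theorem \ref{A} also decides which tree 4-braid groups are quasi-isometric to RAAGs.

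One of our obstructions applies to arbitrary graphs.

\begin{thmx}\label{D}
Let $f$ be a cycle in a finite connected graph $\Gamma$. Suppose that, after the edges of $f$ are deleted, each component meets $f$ in one vertex and at least four components contain cycles. Then $B_2(\Gamma)$ is not quasi-isometric to a RAAG.
\end{thmx}

The obstructions use the intersection complex of \cite{Oh}. For a RAAG, this complex is covered by translates of a finite subcomplex. When the criterion fails, we force an infinite walk which never returns into that subcomplex. The idea of playing an infinite walk against finiteness comes from \cite{Oh}, and related obstructions for Coxeter groups appear in \cite{CDEK}. The difficulty is that quasi-isometries may permute the buds and fold the walk back. We prevent this by using Gromov products in a tree and, for Theorem \ref{D}, the product structure of stabilizers in a RAAG.

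The construction of quasi-isometries adapts three known methods. These are the sliding of edges in trees and free products \cite{Pap,PW}, the extension of bi-Lipschitz maps to graph products (see \cite[Lemma 17.2]{EH}), and the gluing of quasi-isometries along Bass--Serre trees \cite{BN}. For bunches of grapes, the operations of \cite{AO25} are close to Lemma \ref{normalize} and to special cases of Proposition \ref{glue}.

Beyond cacti, we prove only Theorem \ref{D}, and we do not settle the following.

\begin{question}
For which planar graphs $\Gamma$ is $B_2(\Gamma)$ quasi-isometric to a RAAG?
\end{question}
\end{background}

\begin{organization}
Section \ref{2} reduces the problem to graphs of minimal valency three and describes their product subcomplexes. Section \ref{3} proves the obstructions. Section \ref{4} constructs the quasi-isometries and completes the proofs of the main theorems.
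\end{organization}

\section{Preliminaries}\label{2}

\textbf{The graph $\Gamma$ is always finite and connected, and it may have loops and multiple edges.} The \emph{core} of a connected graph containing a cycle is its largest standard subgraph. A \emph{bond} of $\Gamma$ is a pair $(\hA,\hB)$ of connected full subgraphs whose vertex sets partition that of $\Gamma$. Any two disjoint connected subgraphs extend to a bond. Hence every maximal pair is the pair of cores of a bond.

\subsection{Reduced Graphs}
Let $D_2(\Gamma)\subset\Gamma\times\Gamma$ be the union of the products of disjoint closed cells, and let $UD_2(\Gamma)$ be its quotient by the exchange of coordinates. If $\Gamma$ is simplicial, then $B_2(\Gamma)=\pi_1UD_2(\Gamma)$ \cite{Ab}.

Call $\Gamma$ \emph{reduced} if it has at least two vertices and all valencies are at least three. If $\Gamma$ contains two disjoint cycles, then repeatedly deleting leaves and smoothing bivalent vertices produces a reduced graph $\Gamma_0$. This process does not affect maximal pairs, buds or types.

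\begin{lemma}\label{reduce}
We have $B_2(\Gamma)\cong\pi_1UD_2(\Gamma_0)*\mathbb F$ for a possibly trivial free group $\mathbb F$. Moreover, $B_2(\Gamma)$ is quasi-isometric (isomorphic, resp.) to a RAAG if and only if $\pi_1UD_2(\Gamma_0)$ is.
\end{lemma}
\begin{proof}
A simplicial subdivision of $\Gamma$ is obtained from $\Gamma_0$ by attaching leaves and subdividing edges.
\begin{itemize}
\item If we attach an edge $e$ with a new leaf $w$, each new square $e\times e'$ has the free side $\{w\}\times e'$.
\item Suppose we subdivide $uv$ at $m$. Up to exchanging $u$ and $v$, a square which is not part of an old square has the form $um\times e'$, where $e'$ contains $v$ but not $u$. It has the free side $\{m\}\times e'$.
\end{itemize}
In both cases the new complex collapses onto the old one with a graph attached. This proves the first claim.

By \cite[Theorem 0.4]{PW}, the set of quasi-isometry types of one-ended free factors is a quasi-isometry invariant of finitely generated torsion-free groups. It is a complete invariant among those with infinitely many ends. The one-ended free factors of a RAAG are RAAGs, and free products of RAAGs are RAAGs. So such a group is quasi-isometric to a RAAG exactly when all its one-ended free factors are. The same holds for isomorphism, by the uniqueness of the Grushko decomposition.
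\end{proof}

\subsection{Maximal Product Subcomplexes}
Let $\Gamma$ be reduced, and let $\tD$ be the universal cover of $UD_2(\Gamma)$. Label each edge of $UD_2(\Gamma)$ by the edge of $\Gamma$ along which a particle moves. Opposite sides of a square have the same label, adjacent sides have disjoint labels, and distinct edges at a vertex have distinct labels. Links are bipartite simplicial graphs. Thus $UD_2(\Gamma)$ is a compact weakly special square complex in the sense of \cite{Hua}.

The complex $\tD$ also covers a component of $D_2(\Gamma)$, which gives two projections $p_1,p_2\colon\tD\to\Gamma$. Each hyperplane of $\tD$ therefore belongs to one of the two particles and has a label. Crossing hyperplanes belong to different particles and have disjoint labels.

For disjoint connected subgraphs $A,B\subset\Gamma$, a \emph{lift} of $(A,B)$ is a component of $p_1^{-1}(A)\cap p_2^{-1}(B)$. It is a convex subcomplex, isomorphic to the product of the universal covers of $A$ and $B$. Conversely, $p_1$ and $p_2$ send a product of two leafless trees in $\tD$ onto disjoint standard subgraphs. So the \emph{maximal product subcomplexes} of $\tD$ in the sense of \cite{Oh}, briefly \emph{maximal products}, are the lifts of the ordered maximal pairs.

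For a triangle-free graph $\Lambda$, let $X(\Lambda)$ be the universal cover of the Salvetti complex. Its maximal products are the translates of the subcomplexes $X(S)\times X(S')$, where $S\circ S'$ is a maximal join subgraph of $\Lambda$ \cite[\S2.3]{Oh}.

\begin{theorem}[{\cite[Theorem 1.3]{Hua}, \cite[Theorem B]{Oh}}]\label{invariance}
Let $\phi$ be a quasi-isometry between the universal covers of two compact weakly special square complexes. Then $\phi$ sends each flat, and each maximal product, to within finite Hausdorff distance of a unique flat, respectively maximal product.
\end{theorem}

Here flats are 2-dimensional. A flat in a bounded neighborhood of a maximal product lies in it, since there are no 3-cubes. Hence the bijections in Theorem \ref{invariance} preserve the inclusion of flats in maximal products. The \emph{intersection complex} $I$ has the maximal products as vertices, and a set of them spans a simplex if they contain a common flat. Quasi-isometries induce isomorphisms of intersection complexes. They also preserve the following two notions.

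\begin{definition}
Let $N$ and $N'$ be adjacent to $M$ in $I$.
\begin{enumerate}
\item $N$ \emph{crosses} $M$ if some flat of $M$ has bounded intersection with every bounded neighborhood of $N$.
\item $N$ and $N'$ are \emph{linked at $M$} if some maximal product other than $M$ contains all flats of $M\cap N$ and all flats of $M\cap N'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{cross}
Let $N$ be adjacent to $M=U\times V$, and write $M\cap N=U_1\times V_1$. Then $N$ crosses $M$ if and only if $U_1\ne U$ and $V_1\neq V$.
\end{lemma}
\begin{proof}
If $U_1=U$ or $V_1=V$, then every flat of $M$ contains a line parallel to a line of $N$.

Otherwise, neither $U$ nor $V$ is a line. Being leafless cocompact trees, they contain lines $\alpha$ and $\beta$ disjoint from $U_1$ and $V_1$, respectively. By convexity, a point of $M$ close to $N$ is close to $M\cap N$. So $\alpha\times\beta$ is the required flat.
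\end{proof}

\subsection{Cacti with Short Cycles}\label{2.3}
\textbf{In this subsection, $\Gamma$ is a reduced cactus whose cycles have length at most three.} Form a tree $T$ from $\Gamma$ by deleting the loops, replacing each 2-cycle by an edge, and replacing each triangle by a tripod. There is a natural map $\Gamma\to T$, which sends an edge of a triangle to a path of length two.

The leaves of $T$ are vertices of $\Gamma$ carrying loops, and we call them \emph{tips}. A \emph{branch vertex} is a vertex of valency at least three in $T$. A bond of a cactus cuts either a bridge or two edges of one cycle, so the unordered bonds of $\Gamma$ correspond to the edges of $T$.

For each unordered maximal pair, \emph{mark} one edge of $T$ whose bond has that pair as its cores. Let $d(x,y)$ be the number of marked edges on the path $[x,y]\subset T$. For a tip $a$, let $(E_a,E_a^\perp)$ be the maximal pair of the marked edge nearest to $a$, ordered so that $a\in E_a$.

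\begin{lemma}\label{tree}
\begin{enumerate}
\item Two distinct vertices of $T$ of valency $\neq2$ have positive distance.
\item The buds are the graphs $E_a$. A side contains $E_a$ if and only if it contains $a$. The image of $E_a$ in $T$ contains no branch vertex.
\item $\Gamma$ is a spider if and only if $T$ has at most one branch vertex. If there is exactly one, say $m$, then $E_a$ has length $d(a,m)$.
\item If $x\ne z$ and $y\neq w$ are tips and $[x,z]\cap[y,w]=\emptyset$, then
\[d(x,z)+d(y,w)<d(x,y)+d(z,w).\]
\end{enumerate}
\end{lemma}
\begin{proof}
The cores of a bond contain all the tips, and they extend to a maximal pair. So for every edge of $T$, some marked edge induces the same partition of the tips. This gives (1).

In particular, the marked edge defining $E_a$ separates $a$ from all other tips, all branch vertices and all other marked edges. Since every side contains a tip, (2) follows. Then (3) follows from (1) and (2).

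In (4), the difference of the two sums is twice the distance between the two paths. This is the distance between two distinct branch vertices, which is positive by (1).
\end{proof}

\section{Obstructions from Intersection Complexes}\label{3}

\textbf{In this section, $\Gamma$ is reduced, $\tD$ contains a flat, and $\tD$ is assumed to be quasi-isometric to a RAAG $A(\Lambda)$.} The largest dimension of a quasiflat in $\tD$ is two, so $\Lambda$ is triangle-free and has an edge. We fix a quasi-isometry $\tD\to X(\Lambda)$ and use it to identify the two intersection complexes. Then $A(\Lambda)$ acts on $I=I(\tD)$ by automorphisms induced by quasi-isometries of $\tD$.

\subsection{A Finite Set of Maximal Products}

\begin{proposition}\label{finite}
Every vertex of $I$ lies in a finite set $\cK$ of vertices with the following property. If $M\in\cK$ and $\tau$ is a simplex containing $M$, then there is $g\in A(\Lambda)$ such that
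\begin{enumerate}
\item $gM=M$ and all vertices of $g\tau$ lie in $\cK$, and
\item if $N\in\tau$ crosses $M$, then some $N'$ crossing $M$ is linked at $M$ both to $N$ and to $gN$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in $X(\Lambda)$. Let $\cK$ be the set of maximal products through a vertex of the given one. We may take this vertex to be the identity. Then $M=U\times V=X(S)\times X(S')$ for a maximal join $S\circ S'$. The members of $\tau$ have a common vertex $g^{-1}$, and $g\in A(S)\times A(S')$. This gives (1).

For (2), write $g=g_2g_1$ with $g_1\in A(S)$ and $g_2\in A(S')$, and put $N'=g_1N$. Let $Q\circ Q'$ be the defining graph of $N$, ordered so that $S\cap Q$ and $S'\cap Q'$ are non-empty. Then $M\cap N=U_1\times V_1$, where $V_1$ is a translate of $X(S'\cap Q')$.

By Lemma \ref{cross}, $S'\not\subset Q'$. The maximality of $Q\circ Q'$ then gives a vertex $q\in Q\setminus S$, and $q\notin S'$ because $\Lambda$ is triangle-free. The product $U\times V_1$ contains both $M\cap N$ and $M\cap N'$. It lies in a maximal product whose defining graph contains the join $(S\cup Q)\circ(S'\cap Q')$. That graph contains $q$, so this maximal product is not $M$. Thus $N$ and $N'$ are linked at $M$.

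The same argument with the factors exchanged applies to $N'$ and $g_2N'=gN$.
\end{proof}

\subsection{Long Cycles}\label{3.2}
Let $f$ be a cycle of length $k\geq4$ which is a block of the reduced graph $\Gamma$. Index its vertices by $\mathbb Z/k$. Let $C_i$ be the component containing the $i$-th vertex after the edges of $f$ are deleted. Since $\Gamma$ is reduced, each $C_i$ contains a cycle. For a proper interval $J\subset\mathbb Z/k$, let $\Gamma_J$ be the full subgraph spanned by the $C_i$ with $i\in J$. The edges cut by a bond lie in one block. Therefore:
\begin{equation}\label{bonds}
\text{a bond either equals some }(\Gamma_J,\Gamma_{J^c})\text{ or has a side inside some }C_i.
\end{equation}
If $2\le|J|\le k-2$, then $(\Gamma_J,\Gamma_{J^c})$ is a maximal pair, and we call its lifts \emph{$f$-products}.

\begin{remark}\label{notspider}
Extending the core of $C_i$ and the standard subgraph $\Gamma_{\{i\}^c}$ to a maximal pair shows that $C_i$ contains a side, and hence a bud. So both sides of the maximal pair above contain at least two buds. Therefore, in a reduced spider all cycles have length at most three. This does not use the standing assumption on $\tD$.
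\end{remark}

\begin{proposition}\label{long}
Under the standing assumptions, there is no such cycle $f$.
\end{proposition}
\begin{proof}
Let $M$ be a lift of $(\Gamma_J,\Gamma_{J^c})$, where $J=\{1,\dots,j\}$ and $2\le j\le k-2$. Let $N$ be an adjacent maximal product, lifting the cores $(A,B)$ of a bond $(\hA,\hB)$. By Lemma \ref{cross}, $N$ crosses $M$ exactly when $\Gamma_J\not\subset A$ and $\Gamma_{J^c}\not\subset B$.

In that case each of $\hA,\hB$ meets each of $\Gamma_J,\Gamma_{J^c}$, because the latter graphs are standard. By \eqref{bonds}, $\hA=\Gamma_{J'}$, and the bond cuts one edge of $f$ inside $J$ and one inside $J^c$. In particular, $N$ is an $f$-product. There are two possibilities:
\begin{itemize}
\item $N$ is \emph{forward}: $j\in J'$ and $k\notin J'$;
\item $N$ is \emph{backward}: $1\in J'$ and $j+1\notin J'$.
\end{itemize}
A forward $N$ always exists, with $J'=J+1$.

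We claim that a forward $N$ and a backward $N'$ are not linked at $M$. The intersection $M\cap N$ contains a flat over a pair of cycles in $C_j$ and $C_k$. Likewise, $M\cap N'$ contains a flat over a pair of cycles in $C_1$ and $C_{j+1}$. Suppose a maximal product contains both flats. Then the first side of its bond meets $C_1$ and $C_j$, and the second meets $C_{j+1}$ and $C_k$. By \eqref{bonds}, this bond is $(\Gamma_J,\Gamma_{J^c})$. Distinct lifts of one pair are disjoint, so the maximal product is $M$. This proves the claim.

Compose $p_1$ with the retraction $\Gamma\to f=\mathbb R/k\mathbb Z$ which collapses each $C_i$, and lift the result to $\theta\colon\tD\to\mathbb R$. Then $\theta(M)$ is an interval lifting the arc $[1,j]$. If $N$ is forward, then $\theta(N)$ meets $\theta(M)$ and lifts an arc $[s,t]$ with $1<s\le j<t<k$. Hence $\min\theta(N)>\min\theta(M)$.

Take $\cK$ containing an $f$-product, and choose an $f$-product $M\in\cK$ with $\min\theta(M)$ as large as possible. Let $N$ be forward, and apply Proposition \ref{finite} to the edge $\{M,N\}$. By part (2) and the claim, $gN\in\cK$ is again forward. This contradicts the choice of $M$.
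\end{proof}

\subsection{Short Cycles}
\textbf{In this subsection, $\Gamma$ is moreover a cactus with at least three tips, all of whose cycles have length at most three.} We use the notation of Section \ref{2.3}. A lift of $(E_a,E_a^\perp)$ or of $(E_a^\perp,E_a)$ is called a \emph{terminal product} with \emph{label} $a$.

\begin{lemma}\label{chambers}
The maximal simplices of $I$ are the sets $\tau_P$ of all maximal products containing $P$, where $P$ is a lift of $(E_a,E_b)$ for distinct tips $a,b$. The simplex $\tau_P$ has $d(a,b)$ vertices. Exactly two of them are terminal; they have labels $a$ and $b$, and their intersection is $P$. Quasi-isometries of $\tD$ preserve the set of terminal products.
\end{lemma}
\begin{proof}
The vertices of a simplex lift distinct maximal pairs whose first sides pairwise meet, as do their second sides. Since these pairs come from edges of a tree, they are nested. Choose a tip $a$ in the smallest first side and a tip $b$ in the smallest second side. The intersection of the vertices lifts the pair formed by these two sides. It therefore contains a lift $P$ of $(E_a,E_b)$, and the simplex lies in $\tau_P$.

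By Lemma \ref{tree}(2), the vertices $M_1,\dots,M_n$ of $\tau_P$ correspond to the marked edges along $[a,b]$, and $n\geq2$. They lift pairs $(A_i,B_i)$ with
\[E_a=A_1\subsetneq\dots\subsetneq A_n,\qquad B_1\supsetneq\dots\supsetneq B_n=E_b,\]
where the inclusions are strict by maximality. Only $M_1$ and $M_n$ are terminal, and $M_1\cap M_n=P$. In particular, no $\tau_P$ is properly contained in another.

Finally, for $i<j$ the intersection $M_i\cap M_j$ is a lift of $(A_i,B_j)$, and it is a union of flats. These flats lie in every vertex of $\tau_P$ if and only if $(i,j)=(1,n)$. Quasi-isometries preserve this description of the terminal vertices.
\end{proof}

Let $\cG$ be the graph whose vertices are the terminal products and whose edges are the maximal simplices. A vertex with label $a$ has neighbors with every label $b\ne a$, because $E_b\subset E_a^\perp$.

\begin{lemma}\label{walk}
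Let $M_0,M_1,\dots$ be a walk in $\cG$ with labels $a_0,a_1,\dots$. Suppose that for all $i\geq1$ we have $a_{i-1}\ne a_{i+1}$ and $[a_{i-1},a_{i+1}]\cap[a_i,a_{i+2}]\neq\emptyset$. Then the walk visits infinitely many vertices.
\end{lemma}
\begin{proof}
Put $P_i=M_i\cap M_{i+1}$, and choose a vertex $x_0\in P_0$ lying over $\{a_0,a_1\}$. Both $P_{i-1}$ and $P_i$ contain the whole factor of $M_i$ over $E_{a_i}$. So we may inductively join $x_{i-1}$ to a vertex $x_i\in P_i$ over $\{a_i,a_{i+1}\}$ by a geodesic $\gamma_i\subset M_i$ along which one particle stays at $a_i$. The other particle travels from $a_{i-1}$ to $a_{i+1}$. The two particles move alternately.

Let $m_i$ be the median of $a_{i-1},a_i,a_{i+1}$ in $T$, which is a branch vertex. By hypothesis $[a_i,a_{i+2}]$ passes through $m_i$, so $m_{i+1}\in[m_i,a_{i+1}]$. For a branch vertex $m$, let $S(m)$ be the set of edges of $\Gamma$ whose image in $T$ contains $m$. Any two edges of $S(m)$ meet, and none lies in a bud.

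Let $H_i$ be the first hyperplane crossed by $\gamma_i$ with label in $S(m_i)$. Let $H_i'$ be the last one with label in $S(m_{i+1})$. Since $m_{i+1}\in[m_i,a_{i+1}]$, both exist and $H_i$ is crossed no later than $H_i'$. Consider the list
\[H_1,\ H_1',\ H_2,\ H_2',\ \dots,\]
in which $H_i'$ is omitted when it equals $H_i$.

Consecutive terms are disjoint. Indeed, $H_i$ and $H_i'$ belong to the same particle, while $H_i'$ and $H_{i+1}$ belong to different particles and have labels which meet. A term coming from $\gamma_i$ is crossed exactly once by $\gamma_{i-1}\gamma_i\gamma_{i+1}$, because the outer two segments move the other particle. It therefore separates its two neighbors in the list. Thus the terms bound a strictly nested sequence of halfspaces.

The point $x_i$ lies between $H_i'$ and $H_{i+1}$. No term of the list crosses $P_i$, so all of $P_i$ lies there as well. Hence the $P_i$ are pairwise distinct.
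\end{proof}

\begin{proposition}\label{short}
Under the standing assumptions, $\Gamma$ is a spider and all of its buds, with at most one exception, have the same type. Moreover, $\pi_1UD_2(\Gamma)$ is not isomorphic to a RAAG.
\end{proposition}
\begin{proof}
The deck group and $A(\Lambda)$ both act on $\cG$, and the orbits of the deck group are the sets of vertices with a given label. Write $a\sim a'$ if vertices with these labels lie in one orbit of the group generated by both actions. By Lemma \ref{chambers}, this group preserves the distance $d$ between the labels at the two ends of an edge. Fix $\cK$ containing a terminal product. Proposition \ref{finite}(1) gives the following.
\begin{itemize}
\item[$(*)$] If $a'\sim a$ and $b\neq a$, then there is $b'\sim b$ with $d(a',b')=d(a,b)$. If $M\in\cK$ has label $a'$, then $b'$ can be taken to be the label of a neighbor of $M$ in $\cK$.
\end{itemize}

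Collapse the unmarked edges of $T$ to get a metric tree, and let $o$ be the midpoint of a diameter. The function $\max_b d(a,b)$ differs from $d(a,o)$ by a constant. So $d(\cdot,o)$ is constant on each class, by $(*)$. Consequently $(*)$ also holds with $d$ replaced by the Gromov product
\[h(a,b)=\tfrac12\bigl(d(a,o)+d(b,o)-d(a,b)\bigr).\]
Recall that $h(x,z)\geq\min\{h(x,y),h(y,z)\}$, with equality if the two terms differ.

Since $\cK$ is finite, Lemmas \ref{tree}(4) and \ref{walk} show that there is no infinite walk in $\cG$ with vertices in $\cK$ for which any four consecutive labels $x,y,z,w$ satisfy
\begin{equation}\label{good}
x\neq z\quad\text{and}\quad h(x,z)+h(y,w)\le h(x,y)+h(z,w).
\end{equation}
The \emph{value} of a step from label $x$ to label $y$ will mean $h(x,y)$.

\textbf{Step 1.} \emph{The function $h$ is constant on the pairs of distinct tips of any one class.}
Suppose it takes two values $p<q$ on such pairs. By $(*)$, there is a walk in $\cK$ with labels in that class whose steps have values $p,q,p,q,\dots$. Then $x\neq z$ and $h(x,z)=h(y,w)=p$. So \eqref{good} holds, a contradiction.

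\textbf{Step 2.} \emph{Some class contains all tips but at most one.}
Otherwise there are either three classes $O_1,O_2,O_3$, or two classes $O_1,O_2$ with at least two elements each. Let $\mu$ be the largest value of $h$ on a pair of tips from two different classes among these. We may assume that it is attained on $O_1\times O_2$. By $(*)$, there is a walk in $\cK$ whose labels follow the periodic pattern
\[O_1,O_2,O_3,O_1,O_2,O_3,\dots\qquad\text{or}\qquad O_1,O_2,O_2,O_1,O_1,O_2,O_2,\dots,\]
respectively, and in which every step between $O_1$ and $O_2$ has value $\mu$.

Labels two steps apart lie in different classes. So $x\ne z$, and $h(x,z),h(y,w)\le\mu$. Also, one of any three consecutive steps has value $\mu$.
\begin{itemize}
\item If $h(y,z)=\mu$, then $h(x,y)\geq h(x,z)$ and $h(z,w)\geq h(y,w)$.
\item If $h(x,y)=\mu$, then $h(x,y)\ge\max\{h(x,z),h(y,w)\}$. Moreover,
\[h(z,w)\geq\min\{h(z,x),h(x,y),h(y,w)\}=\min\{h(x,z),h(y,w)\}.\]
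\item The case $h(z,w)=\mu$ is symmetric to the previous one.
\end{itemize}
In each case \eqref{good} holds, a contradiction.

\textbf{Step 3.} Let $O$ be the class given by Step 2. By Step 1, $d$ is constant on pairs of distinct tips of $O$. If there is a remaining tip $c$, then $d(\cdot,c)$ is constant on $O$ by $(*)$. So for any four distinct tips, the sum $d(x,y)+d(z,w)$ does not depend on their order. By Lemma \ref{tree}(4), $T$ has only one branch vertex $m$, and $\Gamma$ is a spider.

Now $d(a,b)=d(a,m)+d(b,m)$ for distinct tips, and there are at least three tips. Hence the length $d(a,m)$ of $E_a$ is constant on $O$. Finally, $E_a^\perp$ is not a cycle. So a terminal product with label $a$ is quasi-isometric to $\mathbb Z\times\mathbb F_2$ if $E_a$ is a cycle, and to $\mathbb F_2\times\mathbb F_2$ otherwise. These two groups are not quasi-isometric, so all $E_a$ with $a\in O$ have the same type.

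If $\pi_1UD_2(\Gamma)\cong A(\Lambda)$, we may choose the quasi-isometry $\tD\to X(\Lambda)$ to be coarsely equivariant. The two actions on $\cG$ then coincide, and every class is a single tip. This contradicts Step 2.
\end{proof}

\section{Building Quasi-isometries}\label{4}

\textbf{All groups in this section are finitely generated and carry word metrics.}

\subsection{Two Lemmas on Bi-Lipschitz Maps}
Fix infinite groups $W_1,\dots,W_n$ with Cayley graphs, and call the indices \emph{colors}. Consider a connected graph $\cZ$ of bounded valency whose vertices are partitioned by subgraphs, called \emph{pieces}, each identified with the Cayley graph of some $W_c$. The edges outside the pieces are called \emph{connectors}. We say that $\cZ$ is a \emph{tree of pieces} if
\begin{itemize}
\item collapsing the pieces produces a tree,
\item every vertex lies on a connector, and
\item for some $D$, every vertex is joined to a piece of each color by a path of at most $D$ connectors.
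\end{itemize}
The next lemma is a colored version of arguments in \cite{Pap,PW}.

\begin{lemma}\label{rewire}
Let $z\in\cZ$ and $z'\in\cZ'$ be vertices of two trees of pieces, lying in pieces of the same color. Then there is a bi-Lipschitz bijection between the vertex sets which sends $z$ to $z'$ and maps each piece onto a piece of the same color by a left translation.
\end{lemma}
\begin{proof}
Call a tree of pieces \emph{$k$-regular} if each vertex lies on exactly $k$ connectors leading to pieces of each color. Between two $k$-regular trees of pieces, the required map can be built piece by piece as a graph isomorphism. So it suffices to make $\cZ$ $k$-regular, for any $k$ larger than its valency, by a change of connectors which alters the metric by a bounded factor.

Choose a root piece. The words child, descendant and generation always refer to the original tree. For a piece $Q$, let $\rho(Q)\in Q$ be the endpoint of the connector to its parent; for the root, let it be any vertex. Every other vertex of $Q$ carries a connector to a child. An ancestor $P$ \emph{adopts} $Q$ if the connector from $Q$ to its parent is replaced by an edge from $\rho(Q)$ to a vertex of $P$.

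We treat the pieces one generation at a time. Each piece will adopt only pieces between $2$ and $D+2$ generations below it, and at most $kn$ pieces below each of its children. Hence, when $P$ is treated, at most $N=(D+2)kn$ of its descendants have already been adopted.

The children of $P$ which have not been adopted keep their connectors. All but at most $N+1$ vertices of $P$ carry such a child. Composing at most $N+1$ shifts along rays, we get an injection $\nu$ from the vertices of $P$ to those which carry such a child, moving points by at most $N+1$. For $p\in P$, let $P_p$ be such a child attached at $\nu(p)$.

The vertex $p$ lacks at most $kn$ connectors of prescribed colors. Take the first $kn+N$ vertices after $\rho(P_p)$ on a ray in $P_p$, and a child of $P_p$ attached at each. At least $kn$ of these children $Q'$ are not adopted and have no adopted descendant. From a neighbor of $\rho(Q')$ in $Q'$, a path of at most $D$ connectors leads to a piece of any prescribed color, and this piece is $Q'$ or a descendant of $Q'$. Using a different $Q'$ for each missing connector, let $P$ adopt these pieces at the vertex $p$.

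In the resulting graph, each piece other than the root has exactly one connector to an ancestor. So it is a $k$-regular tree of pieces. The new connectors have bounded length in the old metric.

Conversely, suppose $Q$ is adopted by a piece $P$ lying $s$ generations above it. The endpoints of the old connector of $Q$ are joined by its new connector followed by an old path of bounded length. This path consists of edges of pieces and of old connectors of pieces strictly between $P$ and $Q$. None of those pieces is adopted by $P$ or an ancestor of $P$. So each either keeps its connector or is adopted across fewer than $s$ generations. By induction on $s\le D+2$, the old connectors have bounded length in the new metric.
\end{proof}

\begin{corollary}\label{free}
\begin{enumerate}
\item Let $U$ be an infinite group, and let $X,X'$ be non-trivial free groups. There is a bi-Lipschitz bijection $\varphi\colon X*U\to X'*U$ with $\varphi(1)=1$ and $\varphi(hu)=\varphi(h)u$ for all $u\in U$. In particular, all non-abelian free groups are bi-Lipschitz equivalent.
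\item Let $V=Y*W_{c_1}*\dots*W_{c_m}$, where every color occurs, $Y$ is free, and either $m\geq2$ or $Y\neq1$. Let $V'$ be another such group. There are a bi-Lipschitz bijection $\varphi\colon V\to V'$ with $\varphi(1)=1$, a constant $R$, and a color-preserving bijection between the left cosets of the colored factors of $V$ and those of $V'$, such that matched cosets of color $c$ have representatives $h,h'$ with
\[\operatorname{dist}(\varphi(hu),h'u)\le R\quad\text{for all }u\in W_c.\]
Two prescribed factors of the same color can be matched with $h=h'=1$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Lemma \ref{rewire} to the Cayley graphs, with the cosets of $U$ as pieces. The last assertion is the case $U=\mathbb Z$.

For (2), take the vertex set $V\times\{1,\dots,m\}$ with pieces $hW_{c_i}\times\{i\}$. Join $(h,i)$ to $(h,i+1)$, and join $(h,1)$ to $(hy,1)$ for each $y$ in a basis of $Y$. This is a tree of pieces, and its projection to $V$ is a quasi-isometry. Lemma \ref{rewire} gives a quasi-isometry $V\to V'$ with the stated behavior on cosets. By \cite{Why}, a quasi-isometry between non-amenable groups is at bounded distance from a bi-Lipschitz bijection. Exchanging two of its values, we arrange that $\varphi(1)=1$.
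\end{proof}

The second lemma extends such maps to larger groups.

\begin{lemma}\label{substitute}
Let $r\colon E\to U$ be a retraction of a group onto a subgroup, and let $C\le\ker r$ be a subgroup commuting with $U$. Given a group $X$, put
\[H=X*U,\qquad G=(E*X)/\langle\!\langle[X,C]\rangle\!\rangle,\]
and extend $r$ to a retraction $G\to H$. Define $H'$, $G'$ and $r'$ in the same way from a group $X'$. Let $\varphi\colon H\to H'$ be a bi-Lipschitz bijection with $\varphi(1)=1$ and $\varphi(hu)=\varphi(h)u$ for all $u\in U$. Then there is a bi-Lipschitz bijection $\Phi\colon G\to G'$ such that $\Phi(1)=1$ and
\[\Phi(ge)=\Phi(g)e,\qquad\Phi(gh)=\Phi(g)\,\varphi(r(g))^{-1}\varphi(r(g)h)\]
for all $g\in G$, $e\in E$ and $h\in H$.
\end{lemma}
\begin{proof}
Let $E$ and $H$ act on the set $H\times G'$ on the right by
\[(z,g')\cdot e=(z\,r(e),\,g'e),\qquad (z,g')\cdot h=(zh,\,g'\varphi(z)^{-1}\varphi(zh)).\]
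The two actions agree on $U$. The actions of $C$ and $H$ commute, because $r(C)=1$ and $C$ commutes with $H'$ in $G'$. So $G$ acts, and we define $\Phi$ by $(1,1)\cdot g=(r(g),\Phi(g))$.

The two formulas hold by construction, and they show that $\Phi$ is Lipschitz. By induction on word length, they also give $r'\circ\Phi=\varphi\circ r$. Let $\Psi$ be obtained in the same way from $\varphi^{-1}$. Then $\Psi\Phi(gs)=\Psi\Phi(g)s$ for all $s\in E\cup H$, so $\Psi\Phi$ is the identity. By symmetry, so is $\Phi\Psi$.
\end{proof}

\subsection{Graphs of Legs}
A \emph{graph of legs} is a finite connected simplicial graph $\Theta$ with at least one edge, together with the following data at each vertex $v$: an integer $\ell=\ell_v\geq1$ and free groups $X_{v,1},\dots,X_{v,\ell}$ and $Y_{v,1},\dots,Y_{v,\ell}$. These groups are non-trivial, except that $Y_{v,1}$ may be trivial when $v$ has valency at least two. The \emph{type} of $v$ records $\ell_v$ and whether $X_{v,\ell}$ is cyclic.

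Put $U_v=X_{v,1}*\dots*X_{v,\ell}$. Let $V_v$ be the free product of $Y_{v,1}$ and a copy of $U_w$ for each neighbor $w$ of $v$. Define the RAAG
\[G_v=\bigl\langle U_v,\,V_v,\,Y_{v,2},\dots,Y_{v,\ell}\ \big|\ [U_v,V_v],\ [X_{v,j},Y_{v,i}]\ \text{for }2\le i\le j\bigr\rangle.\]
Let $G(\Theta)$ be the fundamental group of the graph of groups over $\Theta$ with vertex groups $G_v$ and edge groups $G_{vw}=U_v\times U_w$.

Eliminating the copies of the $U_w$, we see that $G(\Theta)$ is generated by the groups $X_{v,j}$ and $Y_{v,i}$ and by letters $t_{vw}=t_{wv}^{-1}$ for the edges of $\Theta$. The letters are trivial on a maximal tree, and the other relations are
\begin{equation}\label{pres}
[X_{v,j},Y_{v,i}]=1\quad(1\le i\le j),\qquad [U_v,\,t_{vw}U_wt_{vw}^{-1}]=1.
\end{equation}
In particular, $G(\Theta)$ is a RAAG when $\Theta$ is a tree.

\begin{lemma}\label{normalize}
Without changing the types of the vertices or the quasi-isometry type of $G(\Theta)$, we may arrange that $X_{v,j}=\mathbb Z$ for $j<\ell_v$, that $Y_{v,i}=\mathbb Z$ for $i\geq2$, and that $X_{v,\ell_v}$ is $\mathbb Z$ or $\mathbb F_2$.
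\end{lemma}
\begin{proof}
We replace one group $X$ at a time, using Corollary \ref{free}(1) and Lemma \ref{substitute}. In each case, $E$ is defined by omitting $X$ from \eqref{pres}, and $r$ kills all generators outside $U$.

For $X=X_{v,j}$, take $U=X_{v,j+1}*\dots*X_{v,\ell}$. Let $C$ be generated by the $Y_{v,i}$ with $i\le j$ and the groups $t_{vw}U_wt_{vw}^{-1}$. If $j<\ell$, then $U$ is infinite and $X$ can be replaced by $\mathbb Z$. If $j=\ell$, then $U$ is trivial and a non-abelian $X$ can be replaced by $\mathbb F_2$.

For $X=Y_{v,i}$ with $i\geq2$, choose a maximal tree containing an edge $vw$. Take $U=U_w$, and let $C$ be generated by the $X_{v,j}$ with $j\geq i$.
\end{proof}

\begin{proposition}\label{glue}
Let $\Theta$ and $\Theta'$ be graphs of legs in which some common type occurs. Suppose that whenever $v\in\Theta$ and $v'\in\Theta'$ have the same type, the same types occur among their neighbors. Then $G(\Theta)$ and $G(\Theta')$ are quasi-isometric.
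\end{proposition}
\begin{proof}
Apply Lemma \ref{normalize} to both graphs, and use types as colors. We can then identify $U_v$ with $U_{v'}$ whenever $v$ and $v'$ have the same type. We can also identify the subgroups of $G_v$ and $G_{v'}$ generated by this group and the $Y_{\cdot,i}$ with $i\geq2$. Call this subgroup $E$.

Let $vw$ and $v'w'$ be oriented edges whose corresponding endpoints have the same types. Take $\varphi\colon V_v\to V_{v'}$ from Corollary \ref{free}(2), matching $U_w$ with $U_{w'}$. Lemma \ref{substitute}, with $U=1$, $X=V_v$ and $C=U_v$, extends $\varphi$ to a bi-Lipschitz bijection $\Phi_{vw,v'w'}\colon G_v\to G_{v'}$.

Write $\Phi$ for this map. Every left coset of $U_v\times V_v$ contains an element $g$ with $r(g)=1$, and then
\[\Phi(guh)=\Phi(g)\,u\,\varphi(h)\qquad(u\in U_v,\ h\in V_v).\]
Hence $\Phi$ induces a type-preserving bijection between the left cosets of the edge groups in $G_v$ and those in $G_{v'}$. Matched cosets have representatives $g,g'$ such that
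\begin{equation}\label{match}
\operatorname{dist}(\Phi(gk),g'k)\le R\quad\text{for all $k$ in the edge group}.
\end{equation}
Moreover, $G_{vw}$ is matched with $G_{v'w'}$, with $g=g'=1$. There are only finitely many such maps, so their constants are uniform. These properties persist under composition with left translations, which move the matched pair of edge groups to any prescribed pair of their cosets.

The group $G(\Theta)$ is quasi-isometric to its Bass--Serre tree of spaces. The vertex spaces are Cayley graphs of the groups $G_v$. An edge of the tree corresponds to cosets $gG_{vw}$ and $\tilde gG_{wv}$ in two vertex spaces, and it contributes a connecting edge from $gk$ to $\tilde gk$ for every $k$ in the edge group. The same applies to $G(\Theta')$.

Map one vertex space to a vertex space of the same type by one of the maps above, and proceed outwards. Suppose that $gG_{vw}$ has been matched with $g'G_{v'w'}$, with representatives as in \eqref{match}. Let $\tilde g$ and $\tilde g'$ be the points joined to $g$ and $g'$ in the next vertex spaces. Map the first of these spaces to the second by
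\[x\longmapsto\tilde g'\,\Phi_{wv,w'v'}(\tilde g^{-1}x).\]
All matchings are bijective, so this process defines a bijection between the two trees of spaces. It is uniformly bi-Lipschitz on vertex spaces. By \eqref{match}, both it and its inverse send the endpoints of a connecting edge to points at uniformly bounded distance. Therefore it is bi-Lipschitz.
\end{proof}

\subsection{Applications to Graph 2-braid Groups}

\begin{proposition}\label{structure}
Let $\Gamma$ be a reduced spider with $k$ buds. If $k=2$, then $\pi_1UD_2(\Gamma)$ is a RAAG. If $k\geq3$, then $\pi_1UD_2(\Gamma)\cong G(\Theta)$, where $\Theta$ is a complete graph whose vertices correspond to the buds and have the same types as the buds.
\end{proposition}
\begin{proof}
By Remark \ref{notspider}, Section \ref{2.3} applies. Two disjoint cells extend to a bond, so $UD_2(\Gamma)$ is the union of the products $\hA\times\hB$ over all bonds.

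Suppose $k\geq3$, and let $m$ be the branch vertex of $T$. For a tip $a$, let $(\hA_j,\hB_j)$, $1\le j\le n$, be the bonds of the successive edges of $[m,a]$, ordered so that $a\in\hA_j$. The graphs $\hA_j$ decrease and the graphs $\hB_j$ increase. Put
\[L_a=\hA_1,\qquad U_a=\pi_1L_a,\qquad V_a=\pi_1\hB_1,\qquad D_a=\bigcup_j\hA_j\times\hB_j.\]
The complex $D_a$ embeds in $UD_2(\Gamma)$, and these complexes cover it. The graphs $L_a$ are pairwise disjoint, and $\hB_1$ contains $L_b$ for every $b\neq a$. Every configuration in $D_a$ has a particle in $L_a$. Thus $D_a\cap D_b=L_a\times L_b$, and triple intersections are empty. So $\pi_1UD_2(\Gamma)$ splits over the complete graph on the tips, with vertex groups $\pi_1D_a$ and edge groups $U_a\times U_b$.

Disjoint connected subgraphs of a connected graph give a system of free factors. So there are free groups $X_j$ and $Y_j$, with $X_n=\pi_1\hA_n$, such that
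\[\pi_1\hA_j=X_j*\pi_1\hA_{j+1},\qquad \pi_1\hB_j=\pi_1\hB_{j-1}*Y_j,\qquad V_a=Y_1*\mathop{\ast}_{b\neq a}U_b.\]
The $(j+1)$-st product in $D_a$ meets the union of the earlier ones in $\hA_{j+1}\times\hB_j$. By van Kampen's theorem, $\pi_1D_a$ has the presentation which defines $G_a$, except that some of the $X_j$, or some of the $Y_j$ with $j\geq2$, may be trivial.

If $X_j$ is trivial, the $j$-th product contributes no generators or relations beyond those of the next one. If $Y_j$ is trivial and $j\geq2$, it contributes none beyond those of the previous one. These cases occur exactly when the $j$-th pair of cores is contained in the neighboring pair. Omit such terms one at a time and renumber. What remains is the list of maximal pairs separating $a$ from all other tips. Their number is the length of $E_a$, and the last group $X_j$ is $\pi_1E_a$. This proves the case $k\geq3$.

If $k=2$, then $T$ is a path and $UD_2(\Gamma)$ is a single chain of products like $D_a$. The same computation shows that its fundamental group is a RAAG.
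\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
In the reduced graph, $f$ becomes a block which is a cycle of length at least four. Apply Lemma \ref{reduce} and Proposition \ref{long}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
If $\Gamma$ has no two disjoint cycles, then it has no buds and $B_2(\Gamma)$ is free \cite{KP}, so both theorems hold. Otherwise, by Lemma \ref{reduce}, we may assume that $\Gamma$ is reduced and consider $G=\pi_1UD_2(\Gamma)$.

If $\Gamma$ has a cycle of length at least four, then by Remark \ref{notspider} it has at least four buds and is not a spider. By Proposition \ref{long}, $G$ is not quasi-isometric to a RAAG. So assume that all cycles have length at most three.

If there are two buds, then $\Gamma$ is a spider and $G$ is a RAAG by Proposition \ref{structure}. If there are at least three, then Proposition \ref{short} shows that $G$ is not a RAAG, and that the condition in Theorem \ref{A} is necessary. This proves Theorem \ref{B}.

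It remains to consider a spider with $k\geq3$ buds, at least $k-1$ of which have one type $\alpha$. By Proposition \ref{structure}, $G=G(\Theta)$ with $\Theta$ complete. Define a graph of legs $\Theta'$, with $Y_{v,1}=\mathbb Z$ at every vertex, as follows.
\begin{itemize}
\item If all buds have type $\alpha$, let $\Theta'$ be an edge with two vertices of type $\alpha$.
\item If one bud has a type $\beta\neq\alpha$, let $\Theta'$ be a path with four vertices of types $\beta,\alpha,\alpha,\beta$.
\end{itemize}
In the first case, every vertex of $\Theta$ and of $\Theta'$ has only neighbors of type $\alpha$. In the second case, in both graphs, a vertex of type $\alpha$ has neighbors of both types, and a vertex of type $\beta$ has only neighbors of type $\alpha$. By Proposition \ref{glue}, $G$ is quasi-isometric to $G(\Theta')$, which is a RAAG because $\Theta'$ is a tree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
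Here $\Gamma$ is reduced, and $T$ is the tree of Section \ref{2.3}. Both sides of every bond are standard, so every edge of $T$ is marked, and the bud $E_a$ consists of the loops at the leaf $a$. The corollary follows from Lemma \ref{tree}(3) and Theorem \ref{A}.
\end{proof}

\end{document}
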